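\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcsinh}{asinh}

\begin{document}

\title{Equation of state to all orders in curvature for rapidly rotating degenerate stars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the equation of state of a free Dirac gas in the spacetime of a uniformly rotating star, without assuming slow rotation. The partition function is shown to have an asymptotic expansion to all orders in gradients of the metric, generated by one operator acting on the flat-spacetime pressure. We evaluate it through fourth order for arbitrary mass, temperature and chemical potential. This gives all terms quadratic in the curvature, together with their couplings to acceleration and vorticity. No term is linear in the frame dragging. The leading correction raises the mass of a degenerate star at fixed particle number and angular momentum. In semiclassical gravity it raises the Oppenheimer-Volkoff mass limit by a fraction between $0.11\,Gm^2$ and $3.7\,Gm^2$, where $Gm^2\approx6\times10^{-39}$ for neutrons.
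\end{abstract}

\maketitle

\section{Introduction}

Models of compact stars combine a strongly curved metric with an equation of state (EOS) computed in flat spacetime. Hossain and Mandal \cite{HM} proposed to compute the EOS of degenerate fermions in the metric of a slowly rotating star instead. They froze the metric functions inside a small box and worked to linear order in the frame dragging. They reported that time dilation raises the mass limit of an ideal neutron star from $0.71M_\odot$ to $0.83M_\odot$. Li \emph{et al.} \cite{Li} showed that such an explicit dependence on time dilation conflicts with local thermodynamics. Benique and Jim\'enez \cite{BJ} recently recovered the flat EOS from the Dirac field of a static spherical star, in the local-density approximation.

A true effect of gravity on the EOS must therefore involve gradients of the metric. These can be organized through the equilibrium partition function \cite{Ban,Jen}. The second-order coefficients of the Dirac gas were obtained from Kubo formulas by Kovtun and Shukla \cite{KS1,Shukla,KS2}. Beyond second order there are results for special backgrounds \cite{PTZ,PBB,BP}, for massless fields in static spacetimes \cite{GZ}, and for scalar fields at high temperature \cite{KK}. For massive fermions at finite density, Ref.~\cite{BJ} gives the part of the curvature-squared term that is a mass shift, and lists the complete term as an open problem.

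In this article we obtain the partition function of the Dirac gas to \emph{all} orders in gradients, with a remainder estimate, for any stationary metric and hence for rapid rotation. The result is Eqs.~(\ref{K}, \ref{main}). We evaluate the complete fourth-order term, Eqs.~(\ref{b1}--\ref{b4}, \ref{P4}), which to our knowledge has not been computed before. We then determine the sign of the change in the Oppenheimer-Volkoff (OV) mass limit and bound it on both sides, Eq.~(\ref{bounds}).

Our method replaces the box by a short segment of a fluid worldline, along which we use the Hadamard expansion. Point splitting of this kind was applied to thermal scalar fields by Nakazawa and Fukuyama \cite{NF}, and it is related to the trace formulas for stationary spacetimes \cite{SZ,Islam}. No Wick rotation of the rotating metric is needed.

\section{Fermions in curved spacetime}

We set $\hbar=c=k_B=1$ and use the signature $(-+++)$, with $[\nabla_\mu,\nabla_\nu]V^\rho=R^\rho{}_{\sigma\mu\nu}V^\sigma$ and $\{\gamma^\mu,\gamma^\nu\}=-2g^{\mu\nu}$. A vector written in place of an index is contracted after all derivatives have been taken. For a Lorentz generator $A^\mu{}_\nu$, let $\hat A$ be its action on spinors, so that
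\begin{equation}\label{trace}
\tfrac14\tr(\hat A\hat B)=-\tfrac18A_{\mu\nu}B^{\mu\nu}.
\end{equation}
The spinor curvature $\hat{\mathcal R}_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ corresponds to the generator $R^\rho{}_{\sigma\mu\nu}$.

The Dirac equation is $(i\slashed\nabla-m)\psi=0$ with $m>0$, and $(i\slashed\nabla)^2=\Box-R/4$. A complete orthonormal set of solutions obeys
\begin{equation}\label{anti}
\sum_j\psi_j(x)\bar\psi_j(x')=(i\slashed\nabla+m)\,\mathcal C(x,x').
\end{equation}
Here $\mathcal C$ is, up to a constant factor, the difference of the retarded and advanced Green functions of $\Box-R/4-m^2$. It does not depend on the state, and it commutes with $\gamma_5$.

For every integer $k$ we define the distributions
\begin{equation}\label{Dk}
d_k(E)=\frac{\sgn E}{4\pi^{3/2}}\,\frac{(E^2-m^2)_+^{3/2-k}}{\Gamma(5/2-k)},\qquad
D_k(\tau)=\int dE\,e^{-iE\tau}d_k(E).
\end{equation}
The $D_k$ are odd and satisfy
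\begin{equation}\label{rec}
D_{k+1}=-\partial_{m^2}D_k,\qquad \partial_\tau D_k=\tfrac{\tau}{2}D_{k-1}.
\end{equation}
In flat spacetime $\mathcal C=\frac12D_1(\ell)$, where $\ell$ is the signed proper time between the two points. In a convex neighbourhood of a curved spacetime one has the Hadamard-DeWitt expansion \cite{DeWitt,Fried}
\begin{equation}\label{Had}
\mathcal C(x,x')=\tfrac12\sum_{k=0}^{K}\mathcal V^{1/2}h_k(x,x')\,D_{k+1}(\ell)+\mathcal C_K(x,x').
\end{equation}
Now $\ell$ is measured along the geodesic, $\mathcal V$ is the van Vleck determinant, and $h_k$ are the DeWitt coefficients of $\Box-R/4$. They are smooth and independent of $m$, and $h_0$ is parallel transport along the geodesic.

We need the size of $\mathcal C_K$ at large $m$ in a stationary metric. By the transport equations for $h_k$, its retarded and advanced parts solve the wave equation with a source equal to a smooth function times the corresponding part of $D_{K+1}$. Inside the light cone $D_{K+1}\propto(\ell/m)^{K-1}J_{K-1}(m\ell)$. The source therefore has $C^r$ norm $O(m^{r+1-K})$ for $r<K-1$. The energy estimate, with $m^2$ included in the energy, has constants independent of $m$. Higher derivatives follow by commuting with the time translation and using the equation, which costs a fixed power of $m$. Sobolev embedding then gives
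\begin{equation}\label{rem}
\mathcal C_K=O(m^{k_0-K})
\end{equation}
uniformly near the diagonal, with $k_0$ independent of $K$.

\section{Spacetime metric}

A uniformly rotating star has the line element
\begin{equation}
ds^2=-e^{2\Phi}dt^2+e^{2\nu}dr^2+e^{2\zeta}d\theta^2+e^{2\Psi}(d\varphi-\omega\,dt)^2,
\end{equation}
with coefficients depending on $r$ and $\theta$. Matter with angular velocity $\Omega$ follows the Killing vector $\xi=\partial_t+\Omega\partial_\varphi$. Its velocity is $u=\xi/N$, where $N^2=e^{2\Phi}-e^{2\Psi}(\Omega-\omega)^2$. Below we use only that the metric is smooth and that $\xi$ is a timelike Killing vector.

Since $\xi$ becomes spacelike beyond the light cylinder, the gas must be confined. We keep the metric in a neighbourhood of the star and continue it to a stationary metric with closed spacelike slices and timelike $\xi$. The coefficients found below are local, so inside the star they do not depend on this continuation.

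The motion of the fluid is described by
\begin{equation}
\Lambda_{\mu\nu}=N^{-1}\nabla_\nu\xi_\mu,\qquad
a=\Lambda u=\nabla\ln N,\qquad
\varpi^\mu=\tfrac12\epsilon^{\mu\nu\rho\sigma}u_\nu\nabla_\rho u_\sigma .
\end{equation}
The acceleration $a$ and the vorticity $\varpi$ are the electric and magnetic parts of $\Lambda$. We also use the tidal tensor $\mathcal E_{\mu\nu}=R_{\mu u\nu u}$, and a dot denotes $\nabla_u$.

Killing's equation gives $\dot\Lambda=0$, and $\dot V=\Lambda V$ for every vector field invariant under $\xi$. In particular $\dot a=\Lambda^2u$ and $\dot a^2=a^2\varpi^2-(a\cdot\varpi)^2-(a^2)^2$. Applying the same rule twice to the Ricci tensor, and once to $R$, we obtain
\begin{equation}\label{stat}
\nabla_u\nabla_uR_{uu}=2R_{u\dot a}+2R_{aa}-\nabla_aR_{uu},\qquad
\nabla_u\nabla_uR=-\nabla_aR .
\end{equation}
Finally, the Raychaudhuri equation reduces to
\begin{equation}\label{Ray}
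\nabla_\mu a^\mu=R_{uu}-2\varpi^2 .
\end{equation}

\section{Equation of state}

\subsection{Partition function and stress-energy tensor}

On spinors the Lie derivative is $\mathcal L_\xi=N(\nabla_u-\hat\Lambda)$. The corotating Hamiltonian $i\mathcal L_\xi$ is self-adjoint and elliptic, with eigenvalues $E_j$ and modes $\psi_j$. The eigenvalues of its semiclassical symbol obey $|E|\ge mN$. For large $m$ the spectrum therefore avoids the interval $|E|<\frac12m\min N$. As in Ref.~\cite{HM}, we omit the zero-point energy, which is independent of temperature and chemical potential. Then
\begin{equation}\label{W}
\mathcal W\equiv T_\infty\ln\mathcal Z
=T_\infty\sum_j\ln\left[1+e^{-\sgn(E_j)(E_j-\mu_\infty)/T_\infty}\right].
\end{equation}
This functional of the metric is the EOS in curved spacetime. Its variation at fixed $\xi^\mu$, $\mu_\infty$ and $T_\infty$ gives the stress-energy tensor,
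\begin{equation}\label{Tmn}
\delta\mathcal W=\tfrac12\int d^3x\sqrt{-g}\;T^{\mu\nu}\delta g_{\mu\nu}.
\end{equation}

We introduce the local variables $\mu=\mu_\infty/N$ and $T=T_\infty/N$, and the signed Fermi function
\begin{equation}
f(E)=\frac{\sgn E}{e^{\sgn(E)(E-\mu)/T}+1}.
\end{equation}
First-order perturbation theory gives $\partial_mE_j=\int d^3x\sqrt{-g}\,\bar\psi_j\psi_j$. Hence
\begin{equation}\label{HF}
\partial_m\mathcal W=-\int d^3x\sqrt{-g}\;n_s,\qquad
n_s(x)=\sum_jf(E_j/N)\,\bar\psi_j\psi_j(x).
\end{equation}
All our results will be expressed through the Fermi integrals
\begin{equation}\label{Pi}
\Pi_k(\mu,T)=\int dE\,d_k(E)f(E),\qquad \Pi_{k+1}=-\partial_{m^2}\Pi_k .
\end{equation}
The integral $\Pi_0$ is the flat-spacetime pressure $P_0$.

We fix the metric and let $m$, $\mu_\infty$ and $T_\infty>0$ all scale as $1/\epsilon$, with $\epsilon\to0$. Thus $\epsilon$ measures the microscopic lengths in units of the size of the star.

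\subsection{Propagation along a fluid worldline}

Let $x(\tau)$ be the orbit of $\xi$ through $x$, parametrized by proper time, and let $x_\pm=x(\pm\tau/2)$. In a frame parallel along the orbit, $\Lambda$ is constant and $\psi_j(x(\tau))=e^{\tau\hat\Lambda-iE_j\tau/N}\psi_j(x)$. Equation (\ref{anti}) then gives the exact relation
\begin{equation}\label{S}
S(\tau)\equiv\sum_je^{-iE_j\tau/N}\,\bar\psi_j\psi_j(x)
=m\tr\left[e^{-\tau\hat\Lambda}\,\mathcal C(x_+,x_-)\right].
\end{equation}
The term with $\slashed\nabla$ has dropped out of the trace because it anticommutes with $\gamma_5$.

Charge conjugation reverses both $E_j$ and $\bar\psi_j\psi_j$, so $S$ is odd in $\tau$. Inserting Eq.~(\ref{Had}) and keeping the odd part, we find
\begin{equation}\label{Sexp}
S(\tau)=2m\sum_{k=0}^K\kappa_k(\tau)D_{k+1}\big(\ell(\tau)\big)+O(m^{1+k_0-K}),
\end{equation}
where
\begin{equation}\label{kappa}
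\kappa_k(\tau)=\text{even part of }\ \tfrac14\tr\left[e^{-\tau\hat\Lambda}\,\mathcal V^{1/2}h_k(x_+,x_-)\right].
\end{equation}
The geodesic interval $\ell(\tau)$ between $x_-$ and $x_+$ is smooth and odd, with $\ell^2-\tau^2=O(\tau^4)$. By Eq.~(\ref{rec}), a derivative of $D_k(\ell)$ with respect to $\ell^2$ gives $\frac14D_{k-1}(\ell)$. Taylor's formula in $\ell^2$ therefore reads
\begin{equation}\label{Taylor}
D_k(\ell)\sim\sum_{r\ge0}\frac1{r!}\left(\frac{\ell^2-\tau^2}{4}\right)^rD_{k-r}(\tau).
\end{equation}

\subsection{Partition function to all orders}

The function $f$ is smooth except at $E=0$. We cut it off smoothly inside the spectral gap, which changes neither $n_s$ nor $\Pi_k$. It then becomes a Schwartz function, $f(E)=\int d\tau\,\tilde f(\tau)e^{-iE\tau}$. Since $\partial_Ef=-\partial_\mu f$ on the support of $d_k$, we have
\begin{equation}\label{rule}
n_s=\int d\tau\,\tilde f(\tau)S(\tau),\qquad
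\int d\tau\,\tilde f(\tau)\,\tau^{2l}D_k(\tau)=(-\partial_\mu^2)^l\,\Pi_k .
\end{equation}

We may thus collect Eqs.~(\ref{Sexp}, \ref{Taylor}) into the formal series
\begin{equation}\label{K}
\mathcal K(\tau,s)=\exp\left(\frac{\ell^2-\tau^2}{4s}\right)\sum_{k\ge0}s^k\kappa_k(\tau),
\end{equation}
which acts on the flat pressure by the rule
\begin{equation*}
\tau^{2l}s^kP_0\equiv(-\partial_\mu^2)^l\,\Pi_k .
\end{equation*}
The monomial $\tau^{2l}s^k$ is assigned the order $2l+2k$. As $(\ell^2-\tau^2)/s$ starts at order two, the part $\mathcal K_{2j}$ of order $2j$ is a finite sum. By dimensional analysis its coefficients contain $2j$ derivatives of the metric and of $\xi$. We write $\mathcal P_{2j}=\mathcal K_{2j}P_0$, which scales as $\epsilon^{2j-4}$. Term by term, Eqs.~(\ref{Sexp}--\ref{rule}) give
\begin{equation}\label{ns}
n_s\sim2m\,s\,\mathcal KP_0=-\partial_m\sum_j\mathcal P_{2j}.
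\end{equation}

To see that this series is asymptotic, note that $\tilde f(\tau)=\epsilon^{-1}\tilde f_1(\tau/\epsilon)$, where $\tilde f_1$ is a Schwartz function independent of $\epsilon$. There are three errors.

First, we restrict $\tau$ by a smooth cutoff to a fixed interval on which Eq.~(\ref{Sexp}) holds. Elliptic estimates bound $|\psi_j(x)|$ and the number of modes by powers of $|E_j|+m$. So $S$ is a tempered distribution with bounds polynomial in $m$, and the discarded tail is $O(\epsilon^\infty)$.

Second, the remainder in Eq.~(\ref{Sexp}) contributes $O(\epsilon^{K-k_0-1})$, and $K$ is arbitrary.

Third, we truncate Eq.~(\ref{Taylor}) and the Taylor series of $\kappa_k$ and $\ell^2$. We have $D_k(\tau;m)=m^{4-2k}D_k(m\tau;1)$, with $D_k(\,\cdot\,;1)$ tempered. Rescaling $\tau$ by $\epsilon$ shows that $\tau^{2l}D_k$ times a smooth function contributes $O(\epsilon^{2l+2k-4})$. The same holds with $D_k$ evaluated at any point between $\tau$ and $\ell$, after a smooth change of variable. Each integral remainder thus has the order of the first omitted term.

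These estimates are uniform in $x$. We now integrate Eq.~(\ref{HF}) over the mass, from $m$ to $m\ln^2\epsilon$. At the upper end, $\mathcal W$ and every $\mathcal P_{2j}$ are $O(\epsilon^\infty)$ because of the Fermi factor. At a given order the error bounds grow at most polynomially with $\epsilon m$. The integration therefore costs only powers of $\ln\epsilon$, which are absorbed by expanding one order further. For every $L\ge0$ we conclude that
\begin{equation}\label{main}
\boxed{\;T_\infty\ln\mathcal Z=\int d^3x\sqrt{-g}\,\sum_{j=0}^{L}\mathcal K_{2j}\,P_0(\mu,T)+O(\epsilon^{2L-2}).\;}
\end{equation}

The expansion may be varied term by term in Eq.~(\ref{Tmn}). Indeed, it is uniform along a smooth family of stationary metrics. By Duhamel's formula, the second derivative of $\mathcal W$ along the family is bounded by a fixed power of $1/\epsilon$. A difference quotient whose step is a high power of $\epsilon$ then gives the claim.

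Since $\mathcal K_0=1$, the leading stress-energy tensor is that of a perfect fluid with
\begin{equation}
P=P_0,\qquad\rho=\Theta P_0-P_0,\qquad\Theta\equiv\mu\partial_\mu+T\partial_T,
\end{equation}
at any rotation rate. The extra factor $e^\Phi$ in the pressure of Ref.~\cite{HM} belongs to the measure $\sqrt{-g}$, in agreement with Refs.~\cite{Li,BJ}. In corotating coordinates the metric contains $\omega$ only through $\Omega-\omega$. Time reversal changes the sign of this quantity and of $\tau$. As $\mathcal K$ is even in $\tau$, no order contains a term odd in $\Omega-\omega$.

\subsection{Geometry of the worldline}

The fourth order requires $\ell^2$ through $\tau^6$, $\kappa_0$ through $\tau^4$, $\kappa_1$ through $\tau^2$, and $\kappa_2(0)$.

In flat spacetime $x_+-x_-=\tau u+\frac{\tau^3}{24}\dot a+\frac{\tau^5}{1920}\dddot a+\cdots$. Constancy of $u^2$ and $a^2$ gives $u\cdot\dot a=-a^2$ and $u\cdot\dddot a=\dot a^2$, which fixes the terms without curvature. A geodesic extremizes proper time, so $\ell-\tau$ is at least quadratic in $a$. Curvature can thus enter $\ell^2$ at order $\tau^6$ only through the second variation.

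Let $\eta(t)$ be the displacement of the orbit from its geodesic chord. To the required accuracy $\ddot\eta+\mathcal E\eta=a$ with $\eta(\pm\tau/2)=0$, and $\ell-\tau=-\frac12\int\eta\cdot a\,dt$. The part linear in $\mathcal E$ is $\frac12\int\eta_0\cdot\mathcal E\eta_0\,dt=\mathcal E_{aa}\tau^5/240$, where $\eta_0=\frac12a(t^2-\tau^2/4)$. Altogether
\begin{equation}\label{ell}
\ell^2=\tau^2+\frac{a^2}{12}\tau^4+\left(\frac{\mathcal E_{aa}}{120}-\frac{\dot a^2}{360}\right)\tau^6+O(\tau^8).
\end{equation}

Next, let $v$ be the tangent to the chord, parametrized from $0$ to $1$. The standard covariant Taylor expansions \cite{Chr,BV}, with all tensors at $x_-$, are
\begin{align}
\ln\mathcal V^{1/2}&=\tfrac1{12}R_{vv}+\tfrac1{24}\nabla_vR_{vv}+\tfrac1{80}\nabla_v^2R_{vv}
+\tfrac1{360}R_{\alpha v\beta v}R^\alpha{}_v{}^\beta{}_v+O(v^5),\label{vv}\\
h_0^{-1}h_1&=-\tfrac1{12}\left(R+\tfrac12\nabla_vR+\tfrac16\nabla_v^2R\right)
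-\tfrac16\left(\hat J_v+\tfrac12\nabla_v\hat J_v\right)+Z_{vv}+O(v^3),\label{h1}\\
\tfrac14\tr h_2&=\tfrac1{288}R^2-\tfrac1{120}\Box R-\tfrac1{180}R_{\mu\nu}R^{\mu\nu}
-\tfrac7{1440}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+O(v).\label{h2}
\end{align}
Here $\hat J_\mu=\nabla^\nu\hat{\mathcal R}_{\nu\mu}$ and
\begin{equation}
Z_{vv}=\tfrac1{12}\hat{\mathcal R}_{v\alpha}\hat{\mathcal R}_v{}^\alpha
+\tfrac1{360}\left(3\Box R_{vv}-\nabla_v^2R+2R^{\alpha\beta}R_{\alpha v\beta v}
-4R_{v\alpha}R_v{}^\alpha+2R_{\alpha\beta\gamma v}R^{\alpha\beta\gamma}{}_v\right).
\end{equation}
Re-expanded about the midpoint of the chord, the first two become
\begin{align}
\ln\mathcal V^{1/2}&=\tfrac1{12}R_{vv}+\tfrac1{480}\nabla_v^2R_{vv}
+\tfrac1{360}R_{\alpha v\beta v}R^\alpha{}_v{}^\beta{}_v+\cdots,\label{vvm}\\
h_0^{-1}h_1&=-\tfrac1{12}R-\tfrac1{288}\nabla_v^2R-\tfrac16\hat J_v+Z_{vv}+\cdots.\label{h1m}
\end{align}
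This midpoint is displaced from $x$ by $\tau^2a/8+O(\tau^4)$, and there $v=\tau u+\tau^3\dot a/24+O(\tau^5)$. With Eq.~(\ref{stat}), Eq.~(\ref{vvm}) gives
\begin{equation}\label{vvf}
\ln\mathcal V^{1/2}=\frac{\tau^2}{12}R_{uu}
+\tau^4\left(\frac{\nabla_aR_{uu}}{120}+\frac{R_{u\dot a}}{90}+\frac{R_{aa}}{240}
+\frac{\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}}{360}\right)+\cdots.
\end{equation}

It remains to take the spin traces. The orbit and its chord bound a parabolic segment of area $\tau^3/12$ in the plane of $u$ and $a$. In the frame parallel along the orbit we therefore have $h_0=1+\frac{\tau^3}{12}\hat{\mathcal R}_{ua}+O(\tau^4)$. The $\tau^4$ term is a Lorentz generator and is traceless. The eigenvalues of $\hat\Lambda$ are $\pm\frac12(a^2-\varpi^2\pm2i\,a\cdot\varpi)^{1/2}$, with independent signs. Using Eq.~(\ref{trace}), we obtain
\begin{equation}\label{spin}
\ln\tfrac14\tr\left[e^{-\tau\hat\Lambda}h_0\right]=\frac{\tau^2}{8}(a^2-\varpi^2)
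+\tau^4\left[\frac{\Lambda^{\rho\sigma}R_{\rho\sigma ua}-(a\cdot\varpi)^2}{96}
-\frac{(a^2-\varpi^2)^2}{192}\right]+\cdots.
\end{equation}

In $\kappa_1$, the term $\hat J_v$ contributes through its product with $-\tau\hat\Lambda$. By the Bianchi identity this gives $-\frac{\tau^2}{24}\Lambda^{\rho\sigma}\nabla_\rho R_{\sigma u}$. The term $\hat{\mathcal R}_{v\alpha}\hat{\mathcal R}_v{}^\alpha$ changes the coefficient of the squared Riemann tensor to $\frac1{180}-\frac1{96}=-\frac7{1440}$. The displacement of the midpoint and Eq.~(\ref{stat}) give $\nabla_aR$ the coefficient $-\frac1{96}+\frac1{288}+\frac1{360}=-\frac1{240}$.

\subsection{Pressure through fourth order}

We now insert these results into Eq.~(\ref{K}). The sum of Eqs.~(\ref{vvf}, \ref{spin}) is $\ln\kappa_0$, and we find
\begin{equation}
\mathcal K_2=c_1\frac{\tau^4}{s}+c_2\tau^2+c_3s,\qquad
\mathcal K_4=\tfrac12\mathcal K_2^2+b_1\frac{\tau^6}{s}+b_2\tau^4+b_3s\tau^2+b_4s^2 .
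\end{equation}
The second-order coefficients are
\begin{equation}
c_1=\frac{a^2}{48},\qquad c_2=\frac{R_{uu}}{12}+\frac{a^2-\varpi^2}{8},\qquad c_3=-\frac R{12},
\end{equation}
and the fourth-order coefficients are
\begin{align}
b_1&=\frac{\mathcal E_{aa}}{480}-\frac{\dot a^2}{1440},\label{b1}\\
b_2&=\frac{\nabla_aR_{uu}}{120}+\frac{R_{u\dot a}}{90}+\frac{R_{aa}}{240}
+\frac{\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}}{360}
+\frac{\Lambda^{\rho\sigma}R_{\rho\sigma ua}-(a\cdot\varpi)^2}{96}-\frac{(a^2-\varpi^2)^2}{192},\\
b_3&=\frac{\Box R_{uu}}{120}-\frac{\nabla_aR}{240}+\frac{R^{\mu\nu}\mathcal E_{\mu\nu}}{180}
-\frac{R_{u\alpha}R_u{}^\alpha}{90}-\frac{7R_{\alpha\beta\gamma u}R^{\alpha\beta\gamma}{}_u}{1440}
-\frac{\Lambda^{\rho\sigma}\nabla_\rho R_{\sigma u}}{24},\\
b_4&=-\frac{\Box R}{120}-\frac{R_{\mu\nu}R^{\mu\nu}}{180}
-\frac{7R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}}{1440}.\label{b4}
\end{align}
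The corrections to $P_0$ in Eq.~(\ref{main}) are therefore
\begin{align}
\mathcal P_2={}&c_1\partial_\mu^4\Pi_{-1}-c_2\partial_\mu^2\Pi_0+c_3\Pi_1,\label{P2}\\
\mathcal P_4={}&\tfrac12c_1^2\,\partial_\mu^8\Pi_{-2}-(b_1+c_1c_2)\,\partial_\mu^6\Pi_{-1}
+\left(b_2+c_1c_3+\tfrac12c_2^2\right)\partial_\mu^4\Pi_0\nonumber\\
&-(b_3+c_2c_3)\,\partial_\mu^2\Pi_1+\left(b_4+\tfrac12c_3^2\right)\Pi_2 .\label{P4}
\end{align}
They hold at every temperature $T>0$ and every $\mu$.

In the degenerate limit $T\to0$ these coefficients vanish for $|\mu|<m$. For $\mu>m$ we have $\partial_\mu\Pi_k=d_k(\mu)$, and they become elementary. With
\begin{equation}
p=\sqrt{\mu^2-m^2},\qquad y=\mu/p,\qquad\chi=\arcsinh(p/m),\qquad X=\mu p-m^2\chi,
\end{equation}
we obtain
\begin{align}
\pi^2\mathcal P_2={}&\left[2c_1(3+y^2)-c_2\right]\mu p+\tfrac14c_3X,\\
\pi^2\mathcal P_4={}&6c_1^2\,(35y-35y^3+21y^5-5y^7)-2(b_1+c_1c_2)(15y-10y^3+3y^5)\nonumber\\
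&+\left(b_2+c_1c_3+\tfrac12c_2^2\right)(3y-y^3)-\tfrac12(b_3+c_2c_3)\,y
+\tfrac14\left(b_4+\tfrac12c_3^2\right)\chi .
\end{align}
The single term $c_3^2\chi/8\pi^2=R^2\chi/1152\pi^2$ is the mass-shift contribution of Ref.~\cite{BJ}. In the thin surface layer where $\mu-m\lesssim T$, Eqs.~(\ref{P2}, \ref{P4}) must be used instead.

\subsection{Comparison with known results}

We give three independent checks, which are not part of the derivation. For any $F(\mu,T)$ we have $\nabla F=-a\,\Theta F$, so Eq.~(\ref{Ray}) implies
\begin{equation}\label{parts}
FR_{uu}\simeq2F\varpi^2+a^2\,\Theta F,
\end{equation}
where $\simeq$ means equality up to a divergence. Integration by parts in Eq.~(\ref{Pi}) gives $\partial_\mu^2\Pi_{-1}=2\Theta P_0$. With $n'=\partial_\mu^2P_0$, it follows that
\begin{equation}\label{P2s}
\mathcal P_2\simeq-\tfrac1{24}a^2(1+\Theta)n'-\tfrac1{24}n'\varpi^2-\tfrac1{12}R\,\Pi_1 .
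\end{equation}
At $T=0$ one has $n'=\mu p/\pi^2$ and $\Pi_1=X/4\pi^2$. This reproduces the three susceptibilities $f_1,f_2,f_3$ of Ref.~\cite{Shukla}, where the vorticity is normalized as $2\varpi$.

Second, consider uniform frame dragging, $ds^2=-(dt+\varpi r^2d\varphi)^2+dr^2+r^2d\varphi^2+dz^2$. Its modes form Landau levels \cite{DFS}. For the Dirac field they are
\begin{equation*}
E^2=4\varpi El+\left(\sqrt{k_z^2+m^2}\pm\varpi/2\right)^2,
\end{equation*}
with $l\ge0$ for the upper sign and $l\ge1$ for the lower. The number density is $n=(\varpi\mu/\pi^2)\sum_{l,\pm}k_z$, evaluated at $E=\mu$. With $n_0=p^3/3\pi^2$ and $s=-\partial_{m^2}$, the Euler-Maclaurin formula gives its smooth part as
\begin{equation}\label{Landau}
n=\left[1-\varpi^2\left(\frac{\mu^2s^2}{6}+\frac s4\right)
+\varpi^4\left(\frac{7\mu^4s^4}{360}+\frac{13\mu^2s^3}{24}-\frac{s^2}{96}\right)+\cdots\right]n_0 .
\end{equation}
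For this metric $c_1=b_1=0$, $(c_2,c_3)=\varpi^2(\frac1{24},-\frac16)$ and $(b_2,b_3,b_4)=\varpi^4(\frac1{2880},-\frac{41}{360},-\frac{101}{360})$. Using $\partial_\mu n_0=2\mu s\,n_0$, one finds that $\mathcal Kn_0$ reproduces all five coefficients of Eq.~(\ref{Landau}).

Third, the same $\mathcal K$ applies in two dimensions to $ds^2=-N(x)^2dt^2+dx^2$, where it acts on $n_0=p/\pi$. For $m\to0$ the levels are equally spaced, so the corrections must integrate to zero. Only the monomials $s\tau^2$ and $s^2$ survive at fourth order. Their contribution is proportional to
\begin{equation}
\int dx\,N^3\left(-\frac{\Box R}{160}-\frac{\nabla_aR}{40}+\frac{R^2}{160}-\frac{Ra^2}{96}\right),
\qquad R=-\frac{2N''}{N},\quad a=\frac{N'}{N}.
\end{equation}
This vanishes on integration by parts.

\section{Application to degenerate stars}

We now let the gas source the Einstein equation, with the metric kept classical. We treat $\mathcal P_2$ as a first-order perturbation of a given equilibrium star and take the degenerate limit in its coefficients. The resulting $1/p$ singularity at the surface is integrable. Below, $\rho$ and $P$ denote the leading-order quantities, so that $\rho+P=\mu n_0$ and $\rho-3P=m^2X/2\pi^2$.

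\subsection{Mass of a rotating star}

Let $M$, $J$ and $\mathcal N$ be the mass, angular momentum and particle number. The grand potential $\mathcal G=M-\Omega J-\mu_\infty\mathcal N$ is the stationary value, at fixed $\mu_\infty$ and $\Omega$, of the gravitational action per unit time combined with $-\mathcal W$ \cite{HS,KS2}. The induced change of the metric therefore drops out at first order, and $\delta\mathcal G=-\int d^3x\sqrt{-g}\,\mathcal P_2$. By the Legendre transformation, this is also the change of $M$ at fixed $\mathcal N$ and $J$. Using Eq.~(\ref{P2s}) and $R=8\pi G(\rho-3P)$, we get
\begin{equation}\label{dM}
\delta M\big|_{\mathcal N,J}=\int d^3x\sqrt{-g}\left[\frac{\mu(3\mu^2-2m^2)}{24\pi^2p}\,a^2
+\frac{\mu p}{24\pi^2}\,\varpi^2+\frac{Gm^2X^2}{12\pi^3}\right]>0 .
\end{equation}
Each term is non-negative, whatever the rotation rate.

The acceleration can be eliminated through the field equation, as Schwinger did for the Thomas-Fermi atom \cite{Sch}. We apply Eq.~(\ref{parts}) with $F=(2\mu p+X)/48\pi^2$ and $R_{uu}=4\pi G(\rho+3P)$. This gives
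\begin{gather}
\delta\mathcal G=\int d^3x\sqrt{-g}\left[w(\mu)-\frac{\mu p+X}{24\pi^2}\,\varpi^2\right],\\
w=\frac{G}{12\pi}\left[(2\mu p+X)(\rho+3P)+2X(\rho-3P)\right].\label{w}
\end{gather}
As far as $M$ and $\mathcal N$ are concerned, a static star thus behaves as a perfect fluid with pressure $P_0-w$. For $p\ll m$ we have $w=Gm^2p^4/18\pi^3$. This is $2/9$ of the Newtonian exchange energy density, the same ratio that Schwinger found for atoms.

\subsection{Effect on the mass limit}

Consider the static sequence, with the usual metric functions $\Phi(r)$ and $e^{-2\nu}=1-2G\mathcal M(r)/r$. We denote the stellar radius by $R_*$ and set $m=1$ until the final result. Then $\mu_\infty=(1-2GM/R_*)^{1/2}$, and
\begin{equation}
M=\frac{d(\mathcal G/\mu_\infty)}{d(1/\mu_\infty)},\qquad
\frac{\delta\mathcal G}{\mu_\infty}=\int q\,d\mathcal N,\qquad q\equiv\frac{w}{\rho+P}.
\end{equation}
At the maximum, $M$ and $\mathcal N$ are stationary along the sequence, so $\delta M_{\max}$ equals $\delta M$ at fixed $\mu_\infty$. Let $\Delta$ denote the Lagrangian change between neighbouring equilibria, and let $q'=dq/d\chi$. We obtain
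\begin{equation*}
\delta M_{\max}=\frac{1}{\Delta(1/\mu_\infty)}\int q'\,\Delta\chi\,d\mathcal N .
\end{equation*}

This formula holds for any small change $-w$ of the pressure. If $w$ is a constant multiple of $P$, the effect is known by scaling: multiplying $P$ and $\rho$ by $1-\delta$ multiplies $M_{\max}$ by $(1-\delta)^{-1/2}$. Dividing by this special case, with $q_0=P/(\rho+P)$, we find
\begin{equation}\label{ratio}
\frac{\delta M_{\max}}{M_{\max}}=\frac12\,
\frac{\int q'\,\Delta\chi\,d\mathcal N}{\int q_0'\,\Delta\chi\,d\mathcal N}.
\end{equation}

We next show that the weight $\Delta\chi$ has one sign. At the first maximum, the displacement $\Delta r$ is the fundamental radial mode with zero frequency, and this mode has no nodes \cite{BTM}. We take $\Delta r<0$. At zero frequency, the radial perturbation equation \cite{Chan} for $Y=e^{2\Phi+\nu}\Delta P$ reads
\begin{equation}
\frac{dY}{dr}=e^{2\Phi+\nu}(\rho+P)
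\left[4\frac{d\Phi}{dr}+r\Big(\frac{d\Phi}{dr}\Big)^2-8\pi Ge^{2\nu}rP\right]\frac{\Delta r}{r},
\qquad Y(R_*)=0 .
\end{equation}
The bracket is positive because $d\Phi/dr=Ge^{2\nu}(\mathcal M+4\pi r^3P)/r^2$. Hence $Y$ is positive and decreases outward. Since $\Delta P=n_0p\,\Delta\chi$, the weight is
\begin{equation}\label{weight}
\Delta\chi\,d\mathcal N=\frac{4\pi}{\mu_\infty^2}\,Y\,\frac{\mu^2}{p}\,r^2dr>0 .
\end{equation}

To estimate $q'$ and $q_0'$, put $\lambda=(\rho-3P)/(\rho+P)=3X/(2\mu p^3)$. Then $q_0=(1-\lambda)/4$ and $q=\frac{G}{8\pi}(2\mu p+X-X/p^2+\lambda X)$. Using $dX/d\chi=2p^2$, we find
\begin{equation}
q_0'=\frac{\lambda(4\mu^2-1)-3}{4\mu p},\qquad
\frac{8\pi}{G}q'=6p^2+\tfrac43\lambda\mu^2+\tfrac23\lambda p^2\left[6-\lambda(4\mu^2-1)\right].
\end{equation}
The representation $X=2\int_0^pk^2dk/\sqrt{1+k^2}$ gives $\frac23p^3/\mu\le X\le p^3/\mu$ and $X\le\frac23p^3$. So $1\le\lambda\mu^2\le\frac32$ and $\lambda\le1$. The last bracket lies between $0$ and $6-3\lambda$, and therefore
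\begin{equation}\label{ineq}
\frac{p}{4\mu^3}\le q_0'\le p,\qquad \tfrac43+6p^2\le\frac{8\pi}{G}q'\le2+8p^2 .
\end{equation}
It follows that $q'/q_0'\ge\frac{G}{8\pi}\left(\frac{4}{3p}+6p\right)\ge G/(\sqrt2\,\pi)$. By Eqs.~(\ref{ratio}, \ref{weight}), we have $\delta M_{\max}/M_{\max}\ge G/(2\sqrt2\,\pi)$.

For the upper bound we use two published properties of the limiting OV star \cite{OV,Chav}. Its radius is $R_*\approx8.74\,GM<9GM$, and its central Fermi momentum is $p\approx0.8<1$. Equation (\ref{ineq}) then gives
\begin{equation*}
\frac{\mu^2q'}{p}\le\frac{G}{8\pi}\left(\frac2p+18\right),\qquad
\frac{\mu^2q_0'}{p}\ge\frac1{4\sqrt2}.
\end{equation*}
The density decreases outward, so $d\Phi/dr\ge GMr/R_*^3$. Hence $p^2\ge2\ln\mu\ge\frac19(1-r^2/R_*^2)$. The average of $1/p$ with the measure $r^2dr$, over any concentric ball, is thus at most $9\pi/4$. Being positive and decreasing, $Y$ is a positive superposition of the characteristic functions of such balls. The right side of Eq.~(\ref{ratio}) is therefore at most $\frac{\sqrt2}{4\pi}\left(\frac{9\pi}{2}+18\right)G$. Restoring $m$, we arrive at
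\begin{equation}\label{bounds}
\boxed{\;0.11\,Gm^2<\frac{\delta M_{\max}}{M_{\max}}<3.7\,Gm^2 .\;}
\end{equation}
For neutrons $Gm^2=5.9\times10^{-39}$, so the fractional increase lies between $6\times10^{-40}$ and $2.2\times10^{-38}$.

\section{Discussions}

We have obtained the EOS of a free Dirac gas in a rotating star to all orders in gradients of the metric. Each order is a finite sum of geometric invariants of the fluid worldline, multiplied by flat-spacetime Fermi integrals. The zeroth and second orders agree with earlier work. The fourth order supplies the complete curvature-squared term left open in Ref.~\cite{BJ}, and it includes rotation of any speed. Curved spacetime does raise the mass limit of an ideal neutron star, as Ref.~\cite{HM} proposed. However, the increase is given by Eq.~(\ref{bounds}) and is more than thirty-six orders of magnitude smaller than reported there.

The expansion (\ref{main}) is asymptotic, and we make no claim about its convergence. The limit $\epsilon\to0$ is taken before the degenerate limit, which removes shell oscillations. This order is appropriate for real stars, since the inverse of a 10 km radius corresponds to about $2\times10^{-7}$ K.

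The stellar results are first-order perturbations of an assumed equilibrium, and Eq.~(\ref{bounds}) concerns the non-rotating limit. They isolate the effect of the classical curved metric. Graviton exchange between the fermions enters at the same order $Gm^2$ and is not included; in the Newtonian limit it has the same sign as $w$. Nuclear interactions have also been left out. Extending Eq.~(\ref{K}) to slowly varying meson fields would cover the mean-field models used for realistic neutron stars.

\begin{thebibliography}{99}
\bibitem{HM} G. M. Hossain and S. Mandal, JCAP 10 (2022) 008, arXiv:2204.12352.
\bibitem{Li} J. Li, T. Guo, J. Zhao and L. He, Phys. Rev. D \textbf{106}, 083021 (2022).
\bibitem{BJ} L. F. Benique and J. C. Jim\'enez, arXiv:2612.10188.
\bibitem{Ban} N. Banerjee \emph{et al.}, JHEP 09 (2012) 046.
\bibitem{Jen} K. Jensen \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 101601 (2012).
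\bibitem{KS1} P. Kovtun and A. Shukla, JHEP 10 (2018) 007.
\bibitem{Shukla} A. Shukla, arXiv:1906.02334.
\bibitem{KS2} P. Kovtun and A. Shukla, arXiv:1907.04976.
\bibitem{PTZ} G. Y. Prokhorov, O. V. Teryaev and V. I. Zakharov, arXiv:1903.09697.
\bibitem{PBB} A. Palermo, M. Buzzegoli and F. Becattini, JHEP 10 (2021) 077.
\bibitem{BP} F. Becattini and F. Palli, arXiv:2604.13975.
\bibitem{GZ} Yu. V. Gusev and A. I. Zelnikov, arXiv:hep-th/9807038.
\bibitem{KK} I. S. Kalinichenko and P. O. Kazinski, arXiv:1301.5103.
\bibitem{NF} N. Nakazawa and T. Fukuyama, Nucl. Phys. B \textbf{252}, 621 (1985).
\bibitem{SZ} A. Strohmaier and S. Zelditch, Adv. Math. \textbf{376}, 107434 (2021).
\bibitem{Islam} O. Islam, J. Geom. Anal. \textbf{33}, 57 (2023).
\bibitem{DeWitt} B. S. DeWitt, \emph{Dynamical Theory of Groups and Fields} (Gordon and Breach, 1965).
\bibitem{Fried} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time} (Cambridge University Press, 1975).
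\bibitem{Chr} S. M. Christensen, Phys. Rev. D \textbf{14}, 2490 (1976); \textbf{17}, 946 (1978).
\bibitem{BV} A. O. Barvinsky and G. A. Vilkovisky, Phys. Rep. \textbf{119}, 1 (1985).
\bibitem{DFS} N. Drukker, B. Fiol and J. Sim\'on, JCAP 10 (2004) 012.
\bibitem{HS} J. B. Hartle and D. H. Sharp, Astrophys. J. \textbf{147}, 317 (1967).
\bibitem{Sch} J. Schwinger, Phys. Rev. A \textbf{24}, 2353 (1981).
\bibitem{BTM} J. M. Bardeen, K. S. Thorne and D. W. Meltzer, Astrophys. J. \textbf{145}, 505 (1966).
\bibitem{Chan} G. Chanmugam, Astrophys. J. \textbf{217}, 799 (1977).
\bibitem{OV} J. R. Oppenheimer and G. M. Volkoff, Phys. Rev. \textbf{55}, 374 (1939).
\bibitem{Chav} P.-H. Chavanis, arXiv:1908.10806.
\end{thebibliography}

\end{document}
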